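\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NI}{{\noindent}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{guess}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[The flux pairing and bi-invariant metrics]{The flux pairing and
bi-invariant metrics on the group of symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han conjectured that the Hofer metric on $\Ham(M,\omega)$ has no
bi-invariant extension to $\Symp_0(M,\omega)$ unless the two groups
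coincide. We prove this when the pairing $\int_M a\cup
b\cup[\omega]^{n-1}$ on $H^1(M;\R)$ is nonzero and $M$ is
symplectically aspherical, negatively monotone, or a minimal
four-manifold which is not ruled. For the universal covers of the two
groups, the condition on the pairing alone suffices. The obstruction is
an inequality which bounds the Hofer norm of a commutator from below by
the pairing of the two fluxes. We also prove that on every closed
symplectic manifold with $b_1>0$, no bi-invariant extension of the Hofer
metric makes $\Symp_0(M,\omega)$ connected, and no bi-invariant metric
on $\Symp_0(M,\omega)$ is $C^1$-continuous.
\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Results on the Hofer metric}
In this paper we give a cohomological obstruction to extending the Hofer
metric from the Hamiltonian group $\Ham(M,\omega)$ to the identity
component $\Symp_0(M,\omega)$ of the symplectomorphism group. Throughout,
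$(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$.
We identify a bi-invariant metric with its norm $\nu$, the distance to the
identity. We write $[\phi,\psi]=\phi\psi\phi^{-1}\psi^{-1}$, so that
\begin{equation}\label{comm}
\nu([\phi,\psi])\leqslant 2\nu(\phi).
\end{equation}

A closed $1$-form $\alpha$ determines a vector field $X_\alpha$ by
$\iota_{X_\alpha}\omega=-\alpha$. The isotopy generated by closed forms
$\alpha_t$, $t\in[0,1]$, has flux $\int_0^1[\alpha_t]\,dt$. The flux
identifies $\Symp_0(M,\omega)/\Ham(M,\omega)$ with $H^1(M;\R)/\Gamma$ for
a countable group $\Gamma$, so the two groups differ exactly when
$b_1(M)>0$. The Hofer norm $\rho(f)$ is the infimum of $\int_0^1\max
|H_t|\,dt$ over all normalized (mean zero) Hamiltonians generating $f$.
It is invariant under conjugation by all symplectomorphisms. If only the
paths in one homotopy class are allowed, one gets a pseudo-norm
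$\widetilde\rho$ on the universal cover $\widetilde{\Ham}(M,\omega)$.

\begin{guess}[Han, Conjecture 1.5 in \cite{Han}]\label{conj}
If $b_1(M)>0$, then $\rho$ is not the restriction of a bi-invariant norm
on $\Symp_0(M,\omega)$.
\end{guess}

Han observed that the conclusion holds as soon as some
$\phi\in\Symp_0(M,\omega)$ is unbounded in the sense of Lalonde and
Polterovich \cite{LP}, which means that $\rho([\phi,f])$ is unbounded as
$f$ runs over $\Ham(M,\omega)$. Such $\phi$ have been found on products
with a surface of positive genus \cite{LP,LPe,Han}, on the
Kodaira--Thurston manifold \cite{Han2}, and on manifolds in which a
symplectic isotopy displaces a $\pi_1$-injective Lagrangian of
nonpositive curvature \cite{LP}; see also \cite{CP}. These arguments
use special geometric features of $M$.

Our starting point is that an extension would also bound the commutators
of $\phi$ with non-Hamiltonian symplectomorphisms. These commutators
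carry a cohomological invariant.

\begin{definition}
The flux pairing of $a,b\in H^1(M;\R)$ is
$$\langle a,b\rangle:=\frac{n\int_M a\cup b\cup[\omega]^{n-1}}
{\int_M\omega^n}.$$
\end{definition}

Our main result is the following.

\begin{thm}\label{main}
Assume that the flux pairing of $(M,\omega)$ is not identically zero, and
that one of the following holds.

\NI {\rm (i)} Some $\omega$-tame almost complex structure has no
nonconstant holomorphic spheres.

\NI {\rm (ii)} $c_1=\kappa[\omega]$ on $\pi_2(M)$ for some $\kappa<0$.

\NI Then the Hofer metric has no bi-invariant extension to
$\Symp_0(M,\omega)$. More generally, there is no bi-invariant pseudo-norm
$\nu$ on $\Symp_0(M,\omega)$ such that $\rho\leqslant A\nu+B$ on
$\Ham(M,\omega)$ for some constants $A,B>0$.
\end{thm}

\begin{cor}\label{examples}
Conjecture \ref{conj} holds in each of the following cases.

\NI {\rm (a)} $[\omega]$ vanishes on $\pi_2(M)$ and the flux pairing is
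nonzero. This includes all symplectically aspherical manifolds with
$b_1>0$ and the hard Lefschetz property, and all symplectic forms on
tori.

\NI {\rm (b)} $(M,\omega)$ is a minimal four-manifold which is not
rational or ruled, and the flux pairing is nonzero.
\end{cor}

On a four-manifold whose cup product $H^1\times H^1\to H^2$ is
nontrivial, the condition on the pairing excludes only those $\omega$
whose class lies in a proper linear subspace of $H^2(M;\R)$.

Theorem \ref{main} follows from an explicit inequality, the first half of
which holds on all closed symplectic manifolds. For a smooth map
$\theta:M\to\R/\Z$, we call an isotopy $\theta$-short if $\theta$ changes
by at most $\frac14$ along every part of every trajectory.

\begin{thm}\label{inequality}
Let $\theta:M\to\R/\Z$ be a smooth map whose class $b=[d\theta]\in
H^1(M;\Z)$ is primitive. There is a symplectic flow $\psi_t$, generated
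by a closed form in the class $b$, with the following property. Let
$\widetilde\phi$ be the class of a $\theta$-short symplectic isotopy from
$id$ to $\phi$ with flux $a$. Then for all $t\in\R$,
$$\widetilde\rho([\widetilde\phi,\widetilde\psi_t])\geqslant
|t\langle a,b\rangle|.$$
If $(M,\omega)$ satisfies the hypotheses of Theorem \ref{main}, then also
$$\rho([\phi,\psi_t])\geqslant |t\langle a,b\rangle|.$$
\end{thm}

\begin{cor}\label{cover}
On every closed symplectic manifold with nonzero flux pairing,
$\widetilde\rho$ does not extend to a bi-invariant pseudo-norm on
$\widetilde{\Symp}_0(M,\omega)$.
\end{cor}

The inequality also restricts individual symplectomorphisms. Denote by
${\rm B}(M,\omega)$ the set of all $\phi\in\Symp_0(M,\omega)$ for which
$\rho([\phi,\psi])$ stays bounded as $\psi$ runs over
$\Symp_0(M,\omega)$.

\begin{cor}\label{discrete}
Under the hypotheses of Theorem \ref{main}, assume that the flux pairing
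is nondegenerate. Then ${\rm B}(M,\omega)$ is a group containing
$\Ham(M,\omega)$, and the fluxes of all isotopies from $id$ to elements
of ${\rm B}(M,\omega)$ form a discrete subgroup of $H^1(M;\R)$.
\end{cor}

Some of the ingredients are known. The relation between the Calabi
invariant of a commutator and the pairing of the fluxes goes back to
Rousseau \cite{Ro}. Kawasaki and Kimura \cite{KK}, and Kawasaki, Kimura,
Matsushita and Mimura \cite{KKMM}, used commutators of this kind on
surfaces to show that Calabi quasimorphisms do not extend. Detecting the
Calabi invariant with the Hofer norm is an idea of Ostrover \cite{Os}. His
argument needs a displaceable support, whereas our commutators are
supported near a homologically nontrivial hypersurface. We replace
displaceability by a count of Betti numbers in cyclic covers (Proposition
\ref{heavy}), which rests on the work of Varolgunes \cite{Va} and of Mak,
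Sun and Varolgunes \cite{MSV}.

\begin{rmk}\rm
We do not prove Conjecture \ref{conj} in full. When the flux pairing
vanishes, for instance when $b_1(M)=1$, Theorem \ref{inequality} says
nothing. Conditions (i) and (ii) serve only to control Hamiltonian loops;
see Lemma \ref{descent} and Remark \ref{loops}.
\end{rmk}

\subsection{Results on other bi-invariant metrics}
By a theorem of Buhovsky and Ostrover \cite{BO}, a bi-invariant Finsler
metric on $\Ham(M,\omega)$ which comes from a $C^\infty$-continuous norm
is equivalent to the Hofer metric. Thus Theorem \ref{main} rules out
extensions of all these metrics as well.

The next theorem has no hypothesis on $M$ beyond the necessary one. Its
proof is elementary. Part (a) was proved in \cite{Han} for the standard
torus and its products.

\begin{thm}\label{general}
Assume $b_1(M)>0$, and let $\nu$ be a bi-invariant norm on
$\Symp_0(M,\omega)$.

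\NI {\rm (a)} There is a symplectic flow $\phi_s$ such that $\nu(\phi_s)$
is bounded away from zero for all small $s\neq0$. In particular $\nu$ is
not $C^1$-continuous.

\NI {\rm (b)} Assume $\nu\leqslant A\rho$ on $\Ham(M,\omega)$ for some
constant $A$. Then the identity component of $\Symp_0(M,\omega)$ in the
$\nu$-topology is the $\nu$-closure of $\Ham(M,\omega)$, and it consists
of at most countably many cosets of $\Ham(M,\omega)$. In particular
$\Symp_0(M,\omega)$ is not $\nu$-connected.
\end{thm}

So Conjecture \ref{conj} holds for every $M$ if the extension is required
to be a length metric, as the Hofer metric is. We also settle both parts
of Question 3.13 in \cite{Han}, which asks whether the Hamiltonian group
of the torus is the identity component for various bi-invariant metrics.

\smallskip

\NI \textbf{Organization of the paper:}

\smallskip

\NI In Section \ref{proof} we prove Theorem \ref{inequality} and deduce
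Theorem \ref{main} and its corollaries. Section \ref{soft} contains the
proof of Theorem \ref{general} and the discussion of the torus.

\bigskip

\section{Proof of Theorem \ref{main} and generalizations}\label{proof}

We first state the results from Floer theory that we use. Let $N$ be a
closed connected symplectic manifold, and let $c(H)$ be the spectral
invariant of a Hamiltonian $H:[0,1]\times N\to\R$ associated to the
fundamental class, with rational coefficients. It has the following
properties \cite{Oh,Us,EP}.

\smallskip

\NI (S1) $c(0)=0$, and $c(H+r(t))=c(H)+\int_0^1 r(t)\,dt$. If
$H\leqslant H'$, then $c(H)\leqslant c(H')$.

\NI (S2) For normalized $H$, the number $c(H)$ depends only on the class
$\widetilde f\in\widetilde{\Ham}(N)$ generated by $H$. We denote it by
$c(\widetilde f)$.

\NI (S3) $c(\widetilde f\,\widetilde g)\leqslant c(\widetilde
f)+c(\widetilde g)$.

\smallskip

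\NI Hence $c(\widetilde f)\leqslant\widetilde\rho(\widetilde f)$, and the
asymptotic invariant $\overline c(\widetilde f):=\lim_{j\to\infty}
c(\widetilde f^{\,j})/j$ exists. Following Entov and Polterovich
\cite{EP}, a compact set $K\subset N$ is heavy if
$$\lim_{j\to\infty}c(jH)/j\geqslant\min_K H\quad\mbox{for all }
H\in C^\infty(N).$$
Clearly a compact set which contains a heavy set is heavy.

Let $\Lambda$ be the Novikov field over $\mathbb Q$, and let $SH(K)$ be
the relative symplectic cohomology of a compact set $K\subset N$ with
coefficients in $\Lambda$. The first two facts below are due to
Varolgunes \cite{Va}; the second is a special case of his theorem on
involutive maps. The third is due to Mak, Sun and Varolgunes \cite{MSV}.

\smallskip

\NI (R1) $SH(N)\cong H^*(N;\Lambda)$, and $SH(\tau(K))\cong SH(K)$ for
every symplectomorphism $\tau$ of $N$.

\NI (R2) If $K_1,K_2$ are the preimages of two closed sets under one
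smooth map from $N$ to a circle, there is an exact sequence
$$\cdots\to SH(K_1\cup K_2)\to SH(K_1)\oplus SH(K_2)\to
SH(K_1\cap K_2)\to\cdots.$$

\NI (R3) $K$ is heavy if and only if $SH(K)\neq0$.

\smallskip

Now fix a smooth map $\theta:M\to\R/\Z$ whose class $b$ is primitive. For
$k\geqslant1$ put
$$M_k:=\{(x,r)\in M\times\R/k\Z\mid\theta(x)=r \bmod 1\}.$$
This is a connected $k$-fold cyclic cover $\pi:M_k\to M$, which we equip
with the form $\pi^*\omega$. Let $\theta_k:M_k\to\R/k\Z$ be the second
projection. The deck transformations are symplectic and shift $\theta_k$
by integers.

The next lemma uses the drop in rank from ordinary cohomology to Novikov
cohomology, which also underlies Ono's proof of the flux conjecture
\cite{Ono}.

\begin{lemma}\label{betti}
For all sufficiently large primes $k$, the total dimension of
$H^*(M_k;\mathbb Q)$ is not divisible by $k$.
\end{lemma}

\begin{proof}
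For $z\in\mathbb C^*$, let $L_z$ be the rank one local system on $M$ with
monodromy $z^{b(\gamma)}$ along a loop $\gamma$, and put $d_i(z)=\dim
H^i(M;L_z)$. These groups are computed by a finite complex whose
differentials are matrices of Laurent polynomials in $z$. So there are
integers $m_i$ such that $d_i(z)\geqslant m_i$ for all $z$, with equality
for all $z$ outside a finite set $S$. Since $b$ is primitive,
$d_0(z)=0$ for $z\neq1$. Thus $m_0=0$, while $d_0(1)=1$. Writing
$d=\sum d_i(1)$ and $m=\sum m_i$, we get $d>m$.

Let $k>d$ be a prime so large that $S$ contains no primitive $k$-th root
of unity. Since $H^*(M_k;\mathbb C)=\bigoplus_{z^k=1}H^*(M;L_z)$, the
total dimension is $d+(k-1)m$. This is congruent to $d-m$ modulo $k$, and
$0<d-m<k$.
\end{proof}

\begin{prop}\label{heavy}
Let $k$ be a prime as in Lemma \ref{betti}. For every $s\in\R/\Z$, the
set $K=\pi^{-1}(\theta^{-1}(s))$ is heavy in $M_k$.
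\end{prop}

\begin{proof}
Adding a constant to $\theta$, we may assume $s=0$. Suppose that $K$ is
not heavy. Then no compact subset of $K$ is heavy, so by (R3) all of them
have $SH=0$. For $1\leqslant j\leqslant k$ put
$$W_j=\theta_k^{-1}([j-1,j]),\qquad V_j=W_1\cup\dots\cup W_j.$$
For $j\geqslant2$, the intersection $V_{j-1}\cap W_j$ is contained in
$K$. Therefore (R2) gives $SH(V_j)\cong SH(V_{j-1})\oplus SH(W_j)$. Since
$V_k=M_k$, induction and (R1) give
$$H^*(M_k;\Lambda)\cong SH(W_1)\oplus\dots\oplus SH(W_k).$$
The deck group permutes the sets $W_j$ transitively, so by (R1) all the
summands have the same dimension. Hence $k$ divides $\dim
H^*(M_k;\mathbb Q)$, which contradicts Lemma \ref{betti}.
\end{proof}

We next record the computation behind the flux pairing.

\begin{lemma}\label{mean}
Let $\phi_\tau$, $\tau\in[0,1]$, be a symplectic isotopy from $id$ to
$\phi$ with flux $a$, and let $\beta$ be a closed $1$-form. Let $G(x)$ be
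the integral of $\beta$ along the path $\tau\mapsto\phi_\tau(x)$. Then
$\phi^*\beta=\beta+dG$, and the mean value of $G$ is $\langle
a,[\beta]\rangle$.
\end{lemma}

\begin{proof}
If $\alpha_\tau$ generates the isotopy, then
$G=\int_0^1\beta(X_{\alpha_\tau})\circ\phi_\tau\,d\tau$, and the first
claim is Cartan's formula. Contracting the identity
$\beta\wedge\omega^n=0$ with $X_\alpha$ gives
$$\beta(X_\alpha)\,\omega^n=n\,\alpha\wedge\beta\wedge\omega^{n-1}.$$
The second claim follows because $\phi_\tau$ preserves $\omega^n$.
\end{proof}

Hamiltonian isotopies of $M$ lift to $M_k$ by pulling back the
Hamiltonian. This preserves normalization and length, and defines a
homomorphism $\widetilde{\Ham}(M)\to\widetilde{\Ham}(M_k)$. Moreover
loops lift to loops. Indeed, for a Hamiltonian loop and $\beta=d\theta$,
the function $G$ is the winding number of $\theta$ along the
trajectories. It is constant, and it has mean value zero by Lemma
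\ref{mean}.

\begin{lemma}\label{descent}
Under the hypotheses of Theorem \ref{main}, $\overline c$ vanishes on
$\pi_1(\Ham(M_k))$ for every $k$.
\end{lemma}

\begin{proof}
The hypotheses of Theorem \ref{main} pass to finite covers, so it suffices
to treat $M$ itself. We apply results of McDuff \cite{McD}. In case (ii)
she proves that $\overline c$ vanishes on loops; see Remark 1.4(iii)
there. Her Theorem 1.1 gives the same conclusion whenever the quantum
product is undeformed, except possibly when $H_2(M)$ has rank one, $M$ is
spherically monotone, and the minimal Chern number is at most $n$.

In case (i) the quantum product is undeformed, and the exception cannot
occur. If $n=1$, then $\pi_2(M)=0$ and the minimal Chern number is
infinite. If $n\geqslant2$, choose classes with $\langle
a,a'\rangle\neq0$. Then $a\cup a'$ is a nonzero class of square zero,
whereas $[\omega]^2\neq0$. So $H_2(M)$ has rank at least two.
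\end{proof}

\begin{prop}\label{lower}
Let $U_t$, $t\in[0,1]$, be a normalized Hamiltonian on $M$ which
generates $\widetilde u\in\widetilde{\Ham}(M,\omega)$, with endpoint $u$.
Assume that for some $s\in\R/\Z$ and $m\in\R$ we have $U_t=m$ on
$\theta^{-1}(s)$ for all $t$. Then $\widetilde\rho(\widetilde
u)\geqslant|m|$. Under the hypotheses of Theorem \ref{main}, also
$\rho(u)\geqslant|m|$.
\end{prop}

\begin{proof}
The Hamiltonian $-U_{1-t}$ generates $\widetilde u^{-1}$, so we may assume
$m\geqslant0$. Choose $k$ and $K$ as in Proposition \ref{heavy}. We lift
all isotopies to $M_k$ without changing notation, and compute all spectral
invariants there.

Given $\varepsilon>0$, choose $H\in C^\infty(M_k)$ such that $H\leqslant
U_t\circ\pi$ for all $t$, and $H\geqslant m-\varepsilon$ on $K$. Let
$\sigma:[0,1]\to[0,1]$ be a smooth nondecreasing surjection which is
constant near both ends. The Hamiltonian $\sigma'(t)U_{\sigma(t)}\circ\pi$
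also generates $\widetilde u$, and it dominates $\sigma'(t)H$. Concatenate
$j$ copies of each of these two Hamiltonians. The first concatenation
generates $\widetilde u^{\,j}$, and the second is a time
reparametrization of $jH$. By (S1) and (S2) we obtain $c(\widetilde
u^{\,j})\geqslant c(jH)$. As $K$ is heavy and $\varepsilon$ is arbitrary,
$$\overline c(\widetilde u)\geqslant m.$$
Since $\overline c\leqslant c$, and $c$ is bounded by the length of any
representing path, the first claim follows.

Now let $\widetilde v$ be the class of any Hamiltonian path on $M$ from
$id$ to $u$, of length $l$. Then $\widetilde u=\lambda\widetilde v$ for a
loop $\lambda$, whose lift to $M_k$ is again a loop. Loops are central in
$\widetilde{\Ham}(M_k)$, so (S3) gives
$$c(\widetilde u^{\,j})\leqslant c(\lambda^j)+j\,c(\widetilde
v)\leqslant c(\lambda^j)+jl.$$
Therefore $m\leqslant\overline c(\lambda)+l$. By Lemma \ref{descent} we
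have $\overline c(\lambda)=0$, so $l\geqslant m$.
\end{proof}

We shall use the following standard formula several times. If the
isotopies $f_t$ and $g_t$ are generated by closed forms $\alpha_t$ and
$\alpha_t'$, then
\begin{equation}\label{difference}
f_t^{-1}g_t\ \mbox{ is generated by }\ f_t^*(\alpha_t'-\alpha_t).
\end{equation}

\smallskip

\NI \textbf{Proof of Theorem \ref{inequality}.} Choose a smooth function
$h$ on $\R/\Z$ with integral $1$ and support in $(-\frac14,\frac14)$. The
closed form $\beta=h(\theta)\,d\theta$ represents $b$. Let $\psi_t$ be the
flow of $X_\beta$. It fixes $F:=\theta^{-1}(\frac12)$ pointwise.

Let $G$ be the function of Lemma \ref{mean} for $\beta$ and the given
isotopy. Since the isotopy is $\theta$-short, a trajectory which starts on
$F$ never meets the support of $\beta$. Hence $G=0$ on $F$.

The flow $\phi^{-1}\psi_t\phi$ is generated by $\phi^*\beta=\beta+dG$. By
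(\ref{difference}), the path
$$u_t:=\psi_t^{-1}\phi^{-1}\psi_t\phi$$
is generated by the Hamiltonian $G\circ\psi_t$, which has mean value
$\langle a,b\rangle$. So for fixed $t$, the path $r\mapsto u_{rt}$,
$r\in[0,1]$, is generated by the normalized Hamiltonian
$$t\,\big(G\circ\psi_{rt}-\langle a,b\rangle\big).$$
On $F$ this Hamiltonian is identically $-t\langle a,b\rangle$. Proposition
\ref{lower} gives $\widetilde\rho(\widetilde u_t)\geqslant|t\langle
a,b\rangle|$, and under the hypotheses of Theorem \ref{main} it gives the
same bound for $\rho(u_t)$. Finally, $\widetilde
u_t=\widetilde\psi_t^{-1}\widetilde\phi^{-1}\widetilde\psi_t
\widetilde\phi$ is conjugate to the inverse of
$[\widetilde\phi,\widetilde\psi_t]$. Both $\rho$ and $\widetilde\rho$ are
invariant under inversion and under symplectic conjugation, so the proof
is complete. \QED

\NI \textbf{Proof of Theorem \ref{main} and Corollary \ref{cover}.}
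Primitive integral classes span $H^1(M;\R)$. So there are a primitive
class $b=[d\theta]$ and a closed form $\alpha$ with
$\langle[\alpha],b\rangle\neq0$. After multiplying $\alpha$ by a small
constant, the flow of $X_\alpha$ is $\theta$-short up to time one. Let
$\phi$ be its time-one map. If $\nu$ were a pseudo-norm as in Theorem
\ref{main}, then Theorem \ref{inequality} and (\ref{comm}) would give
$$|t\langle[\alpha],b\rangle|\leqslant\rho([\phi,\psi_t])\leqslant
2A\nu(\phi)+B$$
for all $t$, which is impossible. The same argument with $\widetilde\rho$
proves Corollary \ref{cover}. \QED

\NI \textbf{Proof of Corollary \ref{examples}.} In case (a), condition (i)
holds for every tame almost complex structure. The hard Lefschetz
property implies that the flux pairing is nondegenerate. On $\mathbb
T^{2n}$ the cohomology ring is an exterior algebra, and the pairing is
nondegenerate because $[\omega]^n\neq0$.

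In case (b), condition (i) holds for generic $J$. Indeed, by the index
formula a simple $J$-holomorphic sphere has $c_1\geqslant1$. By the work
of Taubes and Liu, such spheres do not exist in a minimal four-manifold
which is not rational or ruled; see \cite{Liu,MS}. \QED

\NI \textbf{Proof of Corollary \ref{discrete}.} The identities
$$[\phi\phi',\psi]=\phi[\phi',\psi]\phi^{-1}[\phi,\psi],\qquad
[\phi^{-1},\psi]=\phi^{-1}[\phi,\psi]^{-1}\phi$$
show that ${\rm B}(M,\omega)$ is a group. It contains $\Ham(M,\omega)$
because $\rho([f,\psi])\leqslant2\rho(f)$ for Hamiltonian $f$. So the
fluxes in question form a subgroup of $H^1(M;\R)$, and an isotopy has its
flux in this subgroup if and only if it ends in ${\rm B}(M,\omega)$.

Choose maps $\theta_i$ whose classes $b_i$ form a basis of $H^1(M;\Z)$.
Every sufficiently small class $a$ is the flux of an isotopy which is
$\theta_i$-short for all $i$. If $a\neq0$, then $\langle
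a,b_i\rangle\neq0$ for some $i$. By Theorem \ref{inequality} the endpoint
of this isotopy is not in ${\rm B}(M,\omega)$. Hence $0$ is isolated in
the subgroup. \QED

\begin{rmk}\label{loops}\rm
The proofs show that (i) and (ii) can be replaced by a weaker assumption.
It suffices that, for one map $\theta$ with $\langle\,\cdot\,,
[d\theta]\rangle\neq0$ and one prime $k$ as in Lemma \ref{betti},
$\overline c$ vanishes on the lifts to $M_k$ of the Hamiltonian loops of
$M$. Then Conjecture \ref{conj} holds for $M$. This vanishing is not a
general fact: McDuff \cite{McD} shows that $\overline c$ is nonzero on
loops for many small blow-ups.
\end{rmk}

\bigskip

\section{Bi-invariant metrics on $\Symp_0(M,\omega)$}\label{soft}

\subsection{Symplectomorphisms with small flux}
Let $\nu$ be a bi-invariant norm on $\Symp_0(M,\omega)$. By the argument
of Eliashberg and Polterovich \cite{ElP} (see Lemma 3.7 in \cite{Han}),
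every nonempty open set $U$ has positive displacement energy
$$de(U,\nu):=\inf\{\nu(\phi)\mid\phi\in\Symp_0(M,\omega),\
\phi(U)\cap U=\emptyset\}.$$

Choose embedded loops $\ell_1,\dots,\ell_m$ which form a basis of
$H_1(M;\R)$. Each $\ell_i$ is isotropic with trivial symplectic normal
bundle. So for small $\delta>0$ it has a neighborhood
$$T_i=\{(x,y,z)\in\R\times\R/\Z\times\R^{2n-2}\mid |x|<3\delta,\
|z|<3\delta\}$$
on which $\omega=dx\wedge dy+\omega_0$, and we may assume that these
coordinates extend slightly beyond $T_i$. A closed form in a class $a$
differs from $a(\ell_i)\,dy$ by an exact form near the closure of $T_i$.
Cutting off primitives, we obtain a linear map $a\mapsto\alpha^i_a$ such
that $\alpha^i_a$ is a closed form in the class $a$ which equals
$a(\ell_i)\,dy$ on $T_i$. Let $\tau^i_a$ be the time-one map of
$X_{\alpha^i_a}$.

The following lemma is a local version of the shear construction in the
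proof of Theorem 3.6 in \cite{Han}.

\begin{lemma}\label{tube}
There is $e>0$ such that $\nu(\tau^i_a)\geqslant e$ whenever
$0<|a(\ell_i)|\leqslant\delta$.
\end{lemma}

\begin{proof}
Put $q=a(\ell_i)$ and $\tau=\tau^i_a$. For $|x|<2\delta$ we have
$\tau^{\pm1}(x,y,z)=(x\mp q,y,z)$. Let $f$ be the time-one map of a
Hamiltonian which is supported in $T_i$ and equals $x^2/(4q)$ for
$|x|,|z|\leqslant2\delta$. On that region $f(x,y,z)=(x,y+x/(2q),z)$. Hence
for $|x|,|z|<\delta$,
$$[\tau,f](x,y,z)=\Big(x,\ y-\frac{x}{2q}+\frac{x+q}{2q},\ z\Big)
=\Big(x,\ y+\frac12,\ z\Big).$$
So $[\tau,f]$ displaces the set $U_i=\{|x|,|z|<\delta,\ 0<y<\frac12\}$,
which does not depend on $a$. By (\ref{comm}) we may take
$e=\frac12\min_i de(U_i,\nu)$.
\end{proof}

\NI \textbf{Proof of Theorem \ref{general}.} For (a), choose $a$ with
$a(\ell_1)\neq0$ and apply Lemma \ref{tube} to the flow
$\phi_s=\tau^1_{sa}$.

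For (b), let $\mathcal B=\{\phi\mid\nu(\phi)<e/3\}$.

\smallskip

\NI \textbf{Claim:} $\mathcal B$ meets at most countably many cosets of
$\Ham(M,\omega)$.

\smallskip

Suppose not, and pick one element of $\mathcal B$ in each of uncountably
many cosets. Each of them can be written as $\tau^1_ag$ with $a\in
H^1(M;\R)$ and $g\in\Ham(M,\omega)$, and the classes $a$ are pairwise
distinct. The Hofer metric is separable, because smooth Hamiltonians form
a separable space in the uniform norm. So the uncountable set of pairs
$(a,g)$ has a point which is not isolated. We obtain elements
$\phi=\tau^1_ag$ and $\phi_j=\tau^1_{a_j}g_j$ of $\mathcal B$ such that
$$d_j:=a_j-a\neq0,\qquad d_j\to0,\qquad \rho(g_jg^{-1})\to0.$$
Passing to a subsequence, we may assume that
$0<|d_j(\ell_i)|\leqslant\delta$ for one $i$ and all $j$.

Put $k_j=(\tau^i_{d_j})^{-1}(\tau^1_a)^{-1}\tau^1_{a_j}$. Applying
(\ref{difference}) twice, we see that $k_j$ is generated by the forms
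$$(\tau^i_{td_j})^*\big((\tau^1_{ta})^*\alpha^1_{d_j}-\alpha^i_{d_j}\big),
\qquad t\in[0,1].$$
The form inside the large parentheses is exact, and tends to zero
uniformly in $t$ as $j\to\infty$. So does its normalized primitive. Hence
$k_j$ is Hamiltonian and $\rho(k_j)\to0$. Now
$$g\,\phi^{-1}\phi_j\,g^{-1}=\tau^i_{d_j}\,k_j\,g_jg^{-1},$$
so Lemma \ref{tube} gives
$$e\leqslant\nu(\tau^i_{d_j})\leqslant\nu(\phi)+\nu(\phi_j)
+A\rho(k_j)+A\rho(g_jg^{-1})\leqslant\frac{2e}{3}+o(1).$$
This contradiction proves the claim.

\smallskip

By the claim, the subgroup $\mathcal G$ generated by $\mathcal B$ and
$\Ham(M,\omega)$ consists of at most countably many cosets. It is open,
hence closed, so it contains the identity component $\mathcal C$. Since
$H^1(M;\R)/\Gamma$ is uncountable, $\mathcal G\neq\Symp_0(M,\omega)$.

The $\nu$-distance to $\Ham(M,\omega)$ is a continuous function which is
constant on cosets. It takes at most countably many values on the
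connected set $\mathcal C$, and so it vanishes there. Thus $\mathcal C$
lies in the closure of $\Ham(M,\omega)$. Conversely, $\Ham(M,\omega)$ is
$\nu$-connected because $\nu\leqslant A\rho$, so its closure lies in
$\mathcal C$. \QED

\subsection{The identity component for the torus}
For $R>0$, Lalonde and Polterovich \cite{LP} defined the bi-invariant norm
$$r_R(\phi):=\sup\{\rho([\phi,f])\mid f\in\Ham(M,\omega),\
\rho(f)\leqslant R\}$$
on $\Symp_0(M,\omega)$. It is at most $2\rho$ on $\Ham(M,\omega)$, so
Theorem \ref{general}(b) applies to it. Han asked whether $\Ham(\mathbb
T^{2n},\omega)$ is the identity component of $\Symp_0(\mathbb
T^{2n},\omega)$ for $r_R$, and whether this is so for every bi-invariant
metric. The answers are yes and no, respectively.

\begin{prop}\label{torus}
On the standard torus, $r_R(\phi)=2R$ for every non-Hamiltonian
$\phi\in\Symp_0(\mathbb T^{2n},\omega)$. Hence $\Ham(\mathbb
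T^{2n},\omega)$ is the identity component in the $r_R$-topology.
\end{prop}

\begin{proof}
The bound $r_R\leqslant2R$ is clear. Write $\phi=g\tau$, where $g$ is
Hamiltonian and $\tau\neq id$ is a translation. Some coordinate
$\theta:\mathbb T^{2n}\to\R/\Z$ is shifted by $\tau$ by an amount
$s\neq0$. Choose a smooth function $h$ on $\R/\Z$ with mean zero such that
$|h|\leqslant R$, $h(0)=R$ and $h(s)=-R$. Let $f$ be the time-one map of
$h(\theta)$, so that $\rho(f)\leqslant R$.

The commutator $[\tau,f^j]$ is generated by the normalized Hamiltonian
$j(h(\theta-s)-h(\theta))$, which equals $2Rj$ on $\theta^{-1}(s)$. By
Proposition \ref{lower}, $\rho([\tau,f^j])\geqslant2Rj$. Using
bi-invariance and the identity $[\phi,f^j]=g[\tau,f^j]g^{-1}[g,f^j]$, we
get
$$j\rho([\phi,f])\geqslant\rho([\phi,f^j])\geqslant2Rj-2\rho(g).$$
Letting $j\to\infty$ gives $r_R(\phi)\geqslant2R$. So the connected
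subgroup $\Ham(\mathbb T^{2n},\omega)$ is open and closed.
\end{proof}

\begin{rmk}\rm
The volume of $\{x\mid\phi(x)\neq x\}$ is a bi-invariant norm on
$\Symp_0(M,\omega)$. Every class in $H^1(M;\R)$ is represented by a form
$\sum_i h_i(\theta_i)\,d\theta_i$, where each $h_i$ is supported in an
arbitrarily short interval around a regular value of $\theta_i$. So every
coset of $\Ham(M,\omega)$ contains elements of arbitrarily small norm.
Thus $\Ham(M,\omega)$ is dense. When $b_1(M)>0$ it is therefore not
closed, and cannot be the identity component. This also shows that the
hypothesis in Theorem \ref{general}(b) cannot be dropped.
\end{rmk}

We end with the first case of Conjecture \ref{conj} which the flux pairing
cannot reach.

\begin{question}\rm
Let $(M,\omega)$ be symplectically aspherical with $b_1(M)=1$. Must
$\Symp_0(M,\omega)$ contain an element which is unbounded in the sense of
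\cite{LP}?
\end{question}

\end{document}
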